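\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{context}[equation]{B\'ezout Context}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\cU}{\mathcal U}
\newcommand{\uA}{\underline A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A geometric equivariant B\'ezout theorem for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costenoble and Hudson wrote an intersection of $C_2$-invariant hypersurfaces as an integer combination of equivariant Schubert varieties. We prove such a formula for every finite group $G$ and every complex $G$-vector bundle over the projective space of a representation. Its coefficients are explicit and have common denominator $|G|/\rad|G|$, so they are integers when $|G|$ is square-free. This denominator is best possible for every $G$. We also compute, without denominators, the effect of changing the degrees of the equations by multiples of $|G|$.
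\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A proper intersection of hypersurfaces of degrees $d_1,\dots,d_n$ in a complex projective space is equivalent to $d_1\cdots d_n$ copies of a linear subspace \cite{Fu}. In cohomology, this form of B\'ezout's theorem computes the Euler class of $O(d_1)\oplus\cdots\oplus O(d_n)$. Now let a finite group $G$ act linearly on $V$, and let $F$ be a complex $G$-vector bundle over $\PP(V)$. Then $F$ has an Euler class $e(F)$ in the ordinary cohomology of Costenoble and Waner \cite{CW}, with Burnside ring coefficients. We ask whether $e(F)$ can still be counted by linear subspaces.

For $G=C_2$ and $F$ a sum of line bundles, Costenoble, Hudson and Tilson treated zero-dimensional intersections in \cite{CHT1} and computed $e(F)$ in a module basis in \cite{CHT2}. The closest predecessor of this paper is \cite{CH}. There, in the same setting and under inequalities on the ranks of $F$, Costenoble and Hudson write $e(F)$ as an integer combination of free, invariant and binate Schubert varieties. Their later work on $BU(2)$ and on quadrics \cite{CH2,CH3} also concerns $C_2$. For arbitrary finite groups, Brazelton \cite{Br} proved a conservation of number for sections with isolated simple zeros. Cohomology calculations for projective spaces with actions of other cyclic groups appear in \cite{Le,Co,BG,BDK}.

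Our main result, Theorem~\ref{thm:main}, applies to every finite $G$, every $V$ and every $F$. Let $\rad k$ be the product of the primes dividing $k$, and put
\[
 \delta=|G|/\rad|G|.
\]
The theorem writes $\delta\,e(F)$ as an explicit integer combination of orbits of linear subspaces with multiplicities. When $|G|$ is square-free, it is a formula for $e(F)$ itself. Already for $C_2$ it extends \cite{CH}, since $F$ need not split and its ranks are unrestricted.

For the remaining groups the theorem computes only a multiple of $e(F)$, and this cannot be avoided. Theorem~\ref{thm:sharp} gives, for each $G$, a line bundle such that $k\,e(F)$ is a combination of Schubert classes only if $\delta$ divides $k$. This remains true if coefficients from the cohomology of a point are allowed. Thus an integral B\'ezout theorem of this kind holds exactly for the groups of square-free order. For every $G$, Theorem~\ref{thm:period} gives an integral formula that reduces the degrees of the equations modulo $|G|$.

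Two points differ from the case of $C_2$. First, we describe Schubert varieties by multiplicities on their fixed sets, in place of the singular manifolds of \cite{CH}. Second, we have no presentation of the cohomology ring to calculate in. We use an identity in the Burnside ring to reduce to subquotients of prime order $p$, where the problem becomes a partial fraction expansion over $\FF_p$. The binomial coefficients in \cite{CH} are the coefficients of this expansion for $p=2$. The ranks and degrees used throughout, and the idea of recognizing classes by their degrees, come from \cite{CHT2}.

Multiplicities are introduced in \S\ref{sec:weights}, and \S\ref{sec:algebra} contains the two algebraic computations. We construct the Schubert varieties in \S\ref{sec:schubert} and use them in \S\ref{sec:rep} to represent two basic kinds of Euler class. The theorems are proved in \S\ref{sec:bezout}, which ends with a comparison to \cite{CH} and a nonabelian example. The appendix collects the equivariant cohomology we need.

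\section{Ranks, degrees, and weights}\label{sec:weights}

Throughout, $G\neq1$ is finite and $X=\PP(V)$ with $V\ne0$. Representations, bundles and dimensions are complex, and characters are one-dimensional. For a virtual $G$-bundle $\alpha$, the group $H_G^\alpha(X)=H_G(X^{-\alpha})$ and the fixed-point classes $x^H\in H^*(X^H;\Z)$ of its elements are recalled in Appendix~\ref{app}.

Let $\Lambda$ be the set of characters $\lambda\colon H_\lambda\to\C^\times$ of subgroups of $G$ whose eigenspaces $V_\lambda$ are nonzero. The components of $X^H$ are the $\PP(V_\lambda)$ with $H_\lambda=H$. The group $G$ acts on $\Lambda$ by conjugation, and $N_\lambda$ denotes the stabilizer of $\lambda$. Put $v_\lambda=\dim V_\lambda$.

Let $x\in H_G^\alpha(X)$ and $H=H_\lambda$, and let $k$ be the rank of $\alpha^H$ on $\PP(V_\lambda)$. If $0\le k<v_\lambda$, we define the integer $\deg_\lambda x$ by
\[
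 x^H|_{\PP(V_\lambda)}=(\deg_\lambda x)\,h^k,
\]
where $h$ is the hyperplane class. Otherwise we set $\deg_\lambda x=0$. For the bundle $F$ we put
\[
 n_\lambda=\operatorname{rank}F^{H}|_{\PP(V_\lambda)},\qquad
 m_\lambda=v_\lambda-n_\lambda,\qquad
 \Delta_\lambda=\deg_\lambda e(F).
\]
Thus $m_\lambda$ is the expected affine dimension of the zero locus of a section in $\PP(V_\lambda)$. When $H_\lambda=1$ we omit the subscript. If $F=\bigoplus O(d_i)\otimes\chi_i$ for characters $\chi_i$, then $n_\lambda$ counts the $i$ with $\chi_i|_H=\lambda^{d_i}$, and for $m_\lambda>0$ the degree $\Delta_\lambda$ is the product of those $d_i$.

The following condition extends the one imposed in \cite{CHT2,CH}. Our formulas do not require it, but it simplifies their geometry.

\begin{context}\label{context}
If $\mu$ is the restriction of $\lambda\in\Lambda$ to a subgroup and $m_\lambda>0$, then $m_\lambda\le m_\mu$.
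\end{context}

The next lemma is a cohomological version of the familiar fact that fixed-point degrees determine stable self-maps of spheres.

\begin{lemma}\label{lem:detect}
Let $E$ be a $G$-spectrum with all geometric fixed points $\Phi^HE$ connective. Then $x\in H_G(E)$ is determined by the classes $x^H$, $H\le G$.
\end{lemma}

\begin{proof}
The spectrum $E$ is connective, so $x$ is determined by the maps $\pi_0^KE\to A(K)$ that it induces. An element of the Burnside ring $A(K)$ is determined by its marks. For $y\in\pi_0^KE$, the mark of $x\circ y$ at $H\le K$ is the pullback of $x^H$ along $\Phi^Hy$.
\end{proof}

\begin{definition}
A virtual bundle $\beta$ over a compact $G$-manifold $Y$ is \emph{nonpositive} if, for every $H\le G$, the rank of $\beta^H$ is at most $0$ everywhere on $Y^H$. In that case we call the elements of $H_G^\beta(Y)$ \emph{weights}.
\end{definition}

If $w$ is a weight, then $w^H$ is an integer on each component where $\beta^H$ has rank $0$, and it vanishes on the other components. We call these integers the \emph{multiplicities} of $w$. They determine $w$ by Lemma~\ref{lem:detect}. For $C_2$, the classes $\zeta_0^i\zeta_1^j$ and $e^{-2k}\kappa$ represented geometrically in \cite{CH} are weights.

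An automorphism of a complex bundle acts on cohomology through a class in $H^0_G(Y)$ with all multiplicities $1$, hence trivially. We may therefore identify isomorphic gradings without further comment.

Lemma~\ref{lem:detect} also explains in what sense $e(F)$ is the class of an intersection.

\begin{proposition}\label{prop:zeros}
Let $F$ be holomorphic, and let $f$ be an invariant holomorphic section with zero set $Z$. Suppose that each $Z\cap\PP(V_\lambda)$ is empty or has codimension $n_\lambda$. Then there is a unique class in $H_G^F(X,X\smallsetminus Z)$ whose $H$-fixed class, for every $H$, is the cycle of zeros of the section $f|_{X^H}$ of $F^H$. It maps to $e(F)$.
\end{proposition}

\begin{proof}
Pull back the Thom class along $f$. The result maps to $e(F)$, and its fixed classes are the localized Euler classes of the bundles $F^H$, which are the stated cycles. By Alexander duality, the homology of $(\PP(V_\lambda),\PP(V_\lambda)\smallsetminus Z)$ vanishes below degree $2n_\lambda$. Hence the relative Thom spectrum of $-F$ has connective geometric fixed points, and Lemma~\ref{lem:detect} gives uniqueness.
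\end{proof}

\section{Two algebraic computations}\label{sec:algebra}

\subsection{An identity in the Burnside ring}
Write $\theta^L$ for the mark of $\theta\in A(K)$ at $L\le K$. By Dress's congruences \cite[\S1.3]{tD}, a conjugation-invariant integer function $L\mapsto\theta^L$ is the mark function of an element of $A(K)$ if and only if, for every $L\le K$,
\begin{equation}\label{eq:dress}
 \sum_{gL\in N_KL/L}\theta^{\langle g\rangle L}\equiv0\pmod{[N_KL:L]}.
\end{equation}
Put $r(H)=\rad|H^{\mathrm{ab}}|$. For a prime $p$, a \emph{$p$-pair} $(H,K)$ consists of subgroups $H\lhd K\le G$ with $[K:H]=p$ and $p\nmid|H|$.

The elements in the following lemma are known. The first goes back to Kratzer and Th\'evenaz \cite{KT}, and the second is a multiple of one of Dress's $p$-local idempotents.

\begin{lemma}\label{lem:elements}\leavevmode
\begin{enumerate}
\item There is $\kappa_H\in A(H)$ with mark $r(H)$ at $H$ and all other marks $0$.
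\item For a $p$-pair $(H,K)$, there is $\theta_{H,K}\in A(K)$ with mark $|H|$ at both $H$ and $K$ and all other marks $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum in \eqref{eq:dress} vanishes unless $L\lhd H$ and $H/L$ is cyclic, say of order $k$. It is then $\varphi(k)r(H)$. This is divisible by $k$, since $\rad k$ divides $r(H)$.

(2) If $p\nmid[N_KL:L]$, then this index divides $|H|$ and the congruence holds. Otherwise $L\le H$, and the sum vanishes unless $L\lhd H$ and $H/L$ is cyclic, say of order $k$. In that case $N_KL=K$ and the modulus is $kp$. Since $k$ divides $|H|$, it suffices to show that $p$ divides the number of nonzero terms. If $K/L$ is cyclic, that number is $\varphi(k)+\varphi(kp)=p\varphi(k)$. If not, it is $\varphi(k)$, and $p\mid\varphi(k)$ because $K/H$ acts faithfully on $H/L$.
\end{proof}

\begin{proposition}\label{prop:burnside}
If $p$ divides $|G|$, then the element
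\[
 \frac{|G|}{p}-\sum_{p\text{-pairs }(H,K)}\tr_K^G\theta_{H,K}
\]
of $A(G)$ is an integer combination of the elements $\tr_L^G\kappa_L$, $L\le G$.
\end{proposition}

\begin{proof}
Let $a(L)$ be the number of $p$-pairs having $L$ as one of their two members. The mark of $\tr_K^G\theta_{H,K}$ at $L$ is $1/p$ times the number of $g\in G$ with $g^{-1}Lg\in\{H,K\}$. The displayed element therefore has mark $(1-a(L))|G|/p$ at $L$.

The element $\tr_L^G\kappa_L$ has mark $b=r(L)[N_GL:L]$ at the conjugates of $L$ and mark $0$ elsewhere. So we must show that $b$ divides $(1-a(L))|G|/p$. Note that $b$ divides $|G|$.

Suppose first that $p\nmid|L|$. If also $p\nmid[N_GL:L]$, then $b$ is prime to $p$ and divides $|G|/p$. Otherwise $a(L)$, which is the number of subgroups of order $p$ in $N_GL/L$, is congruent to $1$ modulo $p$ by Frobenius's theorem. The mark is then a multiple of $|G|$.

Now suppose that $p$ divides $|L|$. If $L$ has a normal subgroup of index $p$ and order prime to $p$, that subgroup is unique and $a(L)=1$. If it has none, then $p^2\mid|L|$ or $p\nmid r(L)$. In both cases $p\,r(L)$ divides $|L|$, so $b$ divides $|G|/p$.
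\end{proof}

\subsection{Partial fractions}\label{sub:fractions}
Fix a prime $p$, a faithful character $\chi$ of $C_p$, and integers $m,m_0,\dots,m_{p-1}$. Write $k^+=\max(k,0)$. Let $\mathcal R\subset\FF_p(z)$ be the space of rational functions that vanish at infinity to order at least $\max(m,1)$ and whose denominators divide $\prod_j(z+j)^{m_j^+}$. To a representation $U=\bigoplus_j u_j\chi^j$ we attach the function
\[
 R_U=\prod_j(z+j)^{-u_j}.
\]
Let $\cU$ be the set consisting of the following representations.
\begin{enumerate}
\item The representations $k\chi^j$ with $m^+<k\le m_j$.
\item If $m>0$, the representations
\[
 U_i=\chi^{j_{i+1}}\oplus\cdots\oplus\chi^{j_{i+m}},\qquad 0\le i\le M-m.
\]
Here $j_1\le\dots\le j_M$ is the list in which each $j\in\{0,\dots,p-1\}$ occurs $\min(m_j^+,m)$ times.
\end{enumerate}
For $U\in\cU$ we define a linear functional $a_U$ on $\mathcal R$. If $U=k\chi^j$ is isotypic, of either type, then $a_U(R)$ is the coefficient of $(z+j)^{-k}$ in the Laurent expansion of $R$ at $-j$. If $U=U_i$ is not isotypic, then $m\ge2$ and we set
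\begin{equation}\label{eq:residue}
 a_{U_i}(R)=(j_{i+m}-j_{i+1})\sum_{j=0}^{j_{i+1}}\Res_{z=-j}(Q_iR),
 \qquad Q_i=\prod_{l=i+2}^{i+m-1}(z+j_l).
\end{equation}
This construction is modeled on the B-spline basis of Curry and Schoenberg \cite{CS} and its dual functionals \cite{dBF}, with the $j_l$ as knots.

\begin{lemma}\label{lem:fractions}
Every $R\in\mathcal R$ equals $\sum_{U\in\cU}a_U(R)R_U$.
\end{lemma}

\begin{proof}
All the $R_U$ lie in $\mathcal R$. By subtracting multiples of those of type (1), we can reduce the pole orders of any $R\in\mathcal R$ to at most $m^+$. The result is $0$ if $m\le0$. If $m>0$, it has the form $g/\prod_{l=1}^M(z+j_l)$ with $\deg g\le M-m$. Thus $\dim\mathcal R\le|\cU|$, and it suffices to show that $a_U(R_{U'})$ is $1$ for $U'=U$ and $0$ otherwise.

This is clear for isotypic $U$, because the poles of $R_{U'}$ have order less than $m$ when $U'$ is not isotypic. So let $U=U_i$ with $j_{i+1}<j_{i+m}$. Each $Q_iR_{U'}$ vanishes to order at least $2$ at infinity, so its residues sum to zero.

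If $U'$ is isotypic, there is at most one pole, and its residue is zero. If $U'=U_k$ with $k>i$, only factors $z+j_l$ with $l\ge i+m$ survive in the denominator, so \eqref{eq:residue} includes none of the poles. If $k<i$, only factors with $l\le i+1$ survive, so it includes all of them and again gives zero. Finally, $Q_iR_{U_i}=1/\bigl((z+j_{i+1})(z+j_{i+m})\bigr)$, which gives $1$.
\end{proof}

\section{Schubert varieties}\label{sec:schubert}

For $K\le G$ and a $K$-subrepresentation $0\ne U\subseteq V$, let $i\colon\PP(U)\to X$ be the inclusion. Its normal bundle is $\nu_U=O(1)\otimes V/U$.

\begin{definition}\label{def:schubert}
A \emph{weighted Schubert variety} for $F$ consists of such $K$ and $U$, a representation $W$ of $K$ for which $F-\nu_U-W$ is nonpositive on $\PP(U)$, and a weight $w\in H_K^{F-\nu_U-W}(\PP(U))$. Its \emph{Schubert class} is
\[
 \tr_K^G\,i_!\bigl(e(W)\,w\bigr)\in H_G^F(X).
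\]
We call the variety and its class \emph{proper} if $W=0$.
\end{definition}

On $\PP(U_\mu)$, the fixed part of $F-\nu_U$ has rank $\dim U_\mu-m_\mu$. A proper Schubert variety is therefore an orbit $G\times_K\PP(U)$ in which no fixed component exceeds the expected dimension, with integer multiplicities on the components that attain it. The factor $e(W)$ accounts for components of excess dimension.

We will construct Schubert classes using the maps $\theta_*$ of Lemma~\ref{lem:theta}, which extend classes from a fixed set to the whole space.

\begin{lemma}\label{lem:lift}
Let $H=H_\lambda\lhd K$, let $0\ne U\subseteq V_\lambda$ be $K$-invariant, and let $\theta\in A(K)$ have mark $0$ at all subgroups not containing $H$. Let $W_0$ be a representation of $K/H$, and let $w_0$ be a $K/H$-weight on $\PP(U)$ in grading $F^H-\nu_U^H-W_0$. If $y$ is the pushforward of $e(W_0)w_0$ to $X^H$, then $\tr_K^G\theta_*y$ is a Schubert class. It is proper if $W_0=0$ and Context~\ref{context} holds.
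\end{lemma}

\begin{proof}
Let $W=W_0\oplus W_1$, where $W_1$ is any representation of $K$ with $W_1^H=0$. Put $\beta=F-\nu_U-W$. Then $\beta^H$ is the grading of $w_0$, so we may form $w=\theta_*w_0\in H_K^\beta(\PP(U))$. Lemma~\ref{lem:theta} gives $\theta_*y=i_!(e(W)w)$. It remains to make $\beta$ nonpositive.

The ranks of $\beta^L$ are at most $0$ when $H\le L$. For the other $L\le K$, take $W_1$ to be a large multiple of the complement of $\C[K/H]$ in $\C[K]$. This works because the $L$-fixed part of that complement has dimension $[K:L]-[K:LH]>0$.

Under the additional hypotheses we can take $W_1=0$. Indeed, let $\mu$ be a character of $L\le K$ with $U_\mu\ne0$. Since $H$ acts on $U$ by scalars, $U_\mu=U_{\mu'}$ for an extension $\mu'$ of $\mu$ to $LH$. Hence $0<\dim U_\mu\le m_{\mu'}\le m_\mu$.
\end{proof}

\subsection{Fixed Schubert varieties}
Let $m_\lambda>0$ and $H=H_\lambda$. A subspace of $V_\lambda$ of dimension $m_\lambda$ represents $h^{n_\lambda}$ on $\PP(V_\lambda)$. Extend this class by zero to $X^H$ and put
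\[
 [\XX_\lambda]=\tr_H^G(\kappa_H)_*h^{n_\lambda}\in H_G^F(X),
 \qquad b_\lambda=r(H)\,[N_\lambda:H].
\]
By Lemma~\ref{lem:lift}, $[\XX_\lambda]$ is a Schubert class, and it is proper in Context~\ref{context}. It depends only on the conjugacy class of $\lambda$. For $H=1$ we obtain the class $[\XX]$ of the free variety $G\times\PP^{m-1}$.

For any grading $\alpha$, let $I^\alpha\subseteq H_G^\alpha(X)$ be the sum of the images of the maps $\tr_H^G(\kappa_H)_*$, $H\le G$. Frobenius reciprocity and Lemma~\ref{lem:theta}(2) show that these groups form an ideal $I$, which contains the elements $\tr_H^G\kappa_H$. From now on, $\sum_{[\lambda]}$ denotes a sum over the conjugacy classes of $\lambda\in\Lambda$ with $m_\lambda>0$.

\begin{proposition}\label{prop:ideal}
If $x\in I^F$, then $b_\lambda$ divides $\deg_\lambda x$ for all $\lambda$ with $m_\lambda>0$, and
\[
 x=\sum_{[\lambda]}\frac{\deg_\lambda x}{b_\lambda}\,[\XX_\lambda].
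\]
\end{proposition}

\begin{proof}
The classes $[\XX_\lambda]$ span $I^F$, because $H^{2n_\lambda}(\PP(V_\lambda);\Z)$ is generated by $h^{n_\lambda}$ and vanishes if $m_\lambda\le0$. By \eqref{eq:transfer} and Lemma~\ref{lem:theta}(3), $\deg_\mu[\XX_\lambda]$ is $b_\lambda$ if $\mu$ is conjugate to $\lambda$ and is $0$ otherwise.
\end{proof}

\subsection{Invariant Schubert varieties}\label{sub:invariant}
In this subsection the group is $C=C_p$, with a faithful character $\chi$, and the subscript $j$ stands for $\chi^j$. We put $v_j=m_j=0$ if $V_j=0$.

Let $t=c_1(\chi)$ and $c=c_1(O(1))$ in Borel cohomology. The ring $H^*(X_{hC};\Z)$ is free over $H^*(BC;\Z)=\Z[t]/(pt)$ on $1,c,\dots,c^{v-1}$. If the fiber of $F$ over a point of $\PP(V_j)$ is $\bigoplus_l\chi^{k_l}$, let $\eta_j\in\FF_p^\times$ be the product of those $k_l$ that are nonzero modulo $p$.

Let $0\ne U=\bigoplus u_j\chi^j\subseteq V$ have dimension $u\ge m$, with $u_j\le m_j^+$ for all $j$. If $u_j=m_j>0$, define $w_j(U)\in\{1,\dots,p-1\}$ by
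\begin{equation}\label{eq:wj}
 \eta_j\,w_j(U)\equiv\prod_{k\ne j}(k-j)^{v_k-u_k}\pmod p.
\end{equation}
For all other $j$, put $w_j(U)=0$.

\begin{proposition}\label{prop:invariant}
Let $W=(u-m)\chi$. There is a unique weight $w$ on $\PP(U)$ in grading $F-\nu_U-W$ with underlying multiplicity $1$ and with multiplicity $w_j(U)$ on $\PP(U_j)$ whenever $u_j=m_j>0$. The Schubert class $[Y_U]=i_!(e(W)w)$ has Borel image
\[
 t^{u-m}\prod_j(c+jt)^{v_j-u_j},
\]
and $\deg_j[Y_U]=w_j(U)$.
\end{proposition}

\begin{proof}
The bundle $\beta=F-\nu_U-W$ has rank $0$, and $\beta^C$ has rank $u_j-m_j\le0$ on each nonempty $\PP(U_j)$. By Lemma~\ref{lem:tate}(2), there is a weight $w$ with Borel image $1$.

Suppose $u_j=m_j>0$, and let $w_j$ be the multiplicity of $w$ on $\PP(U_j)$. At a point of this component we can write $\beta=B_1-B_2$, where $B_1$ and $B_2$ are nonzero representations of equal dimension without nonzero fixed vectors. The sphere $S^{B_1}$ is obtained from $S^0$ by attaching free cells of positive dimension, so $H_C^{B_1}(\mathrm{pt})$ is generated by $e(B_1)$ over $A(C)$. The free orbit annihilates $e(B_1)$, so this class generates over $\Z$. Taking fixed points now gives $w\,e(B_2)=w_j\,e(B_1)$ at the point.

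The Borel image of this equation is the congruence \eqref{eq:wj} for $w_j$, because the fiber of $\nu_U$ is $\bigoplus_k(v_k-u_k)\chi^{k-j}$. Applying $(\kappa_C)_*$ to the unit of $\PP(U_j)$ gives a weight with Borel image $0$ whose only nonzero multiplicity is $p$ on $\PP(U_j)$. Adding a multiple of it, we arrange that $w_j=w_j(U)$. Uniqueness follows from Lemma~\ref{lem:detect}.

The formula for the Borel image holds because $\PP(U)$ is the transverse zero locus of a section of $O(1)\otimes V/U$. The formula for $\deg_j$ holds because $e(W)^C=1$ and fixed points commute with pushforward.
\end{proof}

A Borel class of degree $2n$ can be written as $y=\sum y_kc^kt^{n-k}$ with $k\le\min(n,v-1)$. Put
\[
 R(y)=\frac{\sum_k y_kz^k}{\prod_j(z+j)^{v_j}}\in\FF_p(z).
\]
Then $y$ is determined by $R(y)$ and its underlying degree. The Borel image of $[Y_U]$ gives the function $R_U$. Let $R_F$ be the function given by the Borel Euler class of $F$. For instance, if $F=\bigoplus O(d_l)\otimes\chi^{k_l}$ and $n<v$, then
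\[
 R_F=\prod_l(d_lz+k_l)\Big/\prod_j(z+j)^{v_j}.
\]

\begin{lemma}\label{lem:RF}
The function $R_F$ lies in the space $\mathcal R$ of \S\ref{sub:fractions}. If $m_j>0$, the coefficient of $(z+j)^{-m_j}$ in its expansion at $-j$ is $\Delta_j\eta_j\prod_{k\ne j}(k-j)^{-v_k}$.
\end{lemma}

\begin{proof}
The order at infinity is at least $v-\min(n,v-1)=\max(m,1)$. On $\PP(V_j)$ we have $c=h-jt$, and $F$ splits into isotypic summands. After reducing modulo $p$ and setting $t=1$, its Euler class there becomes
\[
 \Delta_jh^{n_j}\bigl(\eta_j+O(h)\bigr)\in\FF_p[h]/(h^{v_j}).
\]
This is the numerator of $R_F$ modulo $h^{v_j}$, with $h=z+j$. The bound on the pole order and the value of the coefficient follow.
\end{proof}

We embed each $U\in\cU$ in $V$, which is possible because $m_j\le v_j$. We write $a_U\in\{0,\dots,p-1\}$ for the representative of $a_U(R_F)$.

\subsection{Induced Schubert varieties}
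We return to a general group $G$. A \emph{prime section} is a pair $s=(\lambda,K)$ such that $\lambda\in\Lambda$, $K\le N_\lambda$, and $(H_\lambda,K)$ is a $p$-pair for some prime $p=p(s)$.

Put $H=H_\lambda$. Choose a subgroup $C\le K$ of order $p$, so that $K=H\rtimes C$, and a faithful character $\chi$ of $C$. The group $K/H\cong C$ acts linearly on $\PP(V_\lambda)$, and $F^H$ is a $C$-bundle over this space. We apply \S\ref{sub:invariant} to this bundle. Its numbers $m$ and $m_j$ are $m_\lambda$ and $m_{\lambda_j}$, where $\lambda_j$ is the character of $K$ extending $\lambda$ and $\chi^j$.

We obtain a set $\cU_s$ of subspaces of $V_\lambda$, integers $a_{s,U}$, and classes $[Y_U]$, which we extend by zero to $X^H$. Define
\[
 [Y_{s,U}]=\tr_K^G(\theta_{H,K})_*[Y_U]\in H_G^F(X).
\]
These are Schubert classes by Lemma~\ref{lem:lift}. In Context~\ref{context} the set $\cU_s$ has no members of type (1), so they are all proper.

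Their degrees are given by \eqref{eq:transfer} and Lemma~\ref{lem:theta}(3). Put $w(\lambda_j)=w_j(U)$, and let $w(\lambda)$ be $1$ if $\dim U=m_\lambda$ and $0$ otherwise. Then
\begin{equation}\label{eq:degY}
 \deg_\mu[Y_{s,U}]=\frac{|N_\mu|}{p}\sum_{\mu'}w(\mu'),
\end{equation}
where $\mu'$ runs over those of $\lambda,\lambda_0,\dots,\lambda_{p-1}$ that are conjugate to $\mu$.

\section{Representing Euler classes}\label{sec:rep}

\subsection{Groups of prime order}

\begin{proposition}\label{prop:prime}
Let $G=C_p$. For every bundle $F$ over $\PP(V)$,
\[
 e(F)=\sum_{U\in\cU}a_U[Y_U]
 +\sum_{m_j>0}\frac{\Delta_j-\sum_Ua_Uw_j(U)}{p}\,[\XX_j]
 +\frac{\Delta-\sum_{\dim U=m}a_U}{p}\,[\XX],
\]
where the last term is omitted if $m\le0$. All the coefficients are integers.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:fractions} and~\ref{lem:RF} give $R_F=\sum a_UR_U$. If $m>0$, comparing the coefficients of $z^{-m}$ at infinity gives $\Delta\equiv\sum_{\dim U=m}a_U$ modulo $p$. If $m_j>0$, then by \eqref{eq:wj} the coefficient of $(z+j)^{-m_j}$ in $R_U$ is $w_j(U)\eta_j\prod_{k\ne j}(k-j)^{-v_k}$. Comparing with Lemma~\ref{lem:RF} gives $\Delta_j\equiv\sum a_Uw_j(U)$. So the coefficients are integers.

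The Borel image of $[\XX_j]$ is $0$, and that of $[\XX]$ is $pc^n$. The two sides of the formula therefore have the same rational function and the same underlying degree, hence the same Borel image. They also have the same degrees $\deg_j$, hence the same $C_p$-fixed class. By Lemma~\ref{lem:tate}(1), they are equal.
\end{proof}

\subsection{The Euler class of $O(|G|)$}
For $C_2$, the class $e(O(2))$ is represented in \cite{CH} by way of a hyperplane and its translate. For a general group we use the orbit of a generic hyperplane.

\begin{proposition}\label{prop:norm}
The class $e(O(|G|))$ lies in $I$.
\end{proposition}

\begin{proof}
Put $Q=O(|G|)$. Every $H$ acts trivially on $Q|_{X^H}$. Choose a linear form $\phi$ that is nonzero on every $V_\lambda$, and let $D$ be its hyperplane. The invariant section $\prod_{g\in G}\phi\circ g$ of $Q$ has zero set $Z=\bigcup_g gD$. By Proposition~\ref{prop:zeros}, $e(Q)$ is the image of the unique $x\in H_G^Q(X,X\smallsetminus Z)$ satisfying
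\[
 x^H=\sum_{g\in G}[gD\cap X^H]\in H^2(X^H,X^H\smallsetminus Z;\Z)
 \qquad\text{for all $H$.}
\]
Let $y_H$ be the same sum taken only over representatives of the cosets $N_G(H)g$, and put
\[
 x_H=\frac{|H|}{r(H)}\,\tr_H^G(\kappa_H)_*y_H\in H_G^Q(X,X\smallsetminus Z).
\]
By \eqref{eq:transfer} and Lemma~\ref{lem:theta}(3), $(x_H)^L=0$ unless $L$ is conjugate to $H$. Moreover,
\[
 (x_H)^H=|H|\sum_{gH\in N_G(H)/H}g_*y_H=\sum_{g\in N_G(H)}g_*y_H=x^H.
\]
Uniqueness gives $x=\sum x_H$, summed over representatives of the conjugacy classes of subgroups. The image of this sum in $H_G^Q(X)$ lies in $I$.
\end{proof}

\section{A geometric $G$-B\'ezout theorem}\label{sec:bezout}

The numbers $|G|/p$, for $p$ a prime dividing $|G|$, have greatest common divisor $\delta$. Fix integers $\epsilon_p$ with $\sum_p\epsilon_p|G|/p=\delta$.

\begin{theorem}[B\'ezout's Theorem]\label{thm:main}
Let $F$ be any complex $G$-vector bundle over $\PP(V)$, and let $\delta=|G|/\rad|G|$. Then
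\[
 \delta\,e(F)=\sum_s\sum_{U\in\cU_s}\epsilon_{p(s)}\,a_{s,U}\,[Y_{s,U}]
 +\sum_{[\lambda]}\frac{\delta\Delta_\lambda-D_\lambda}{b_\lambda}\,[\XX_\lambda].
\]
Here $s$ runs over all prime sections, and
\[
 D_\lambda=\sum_{s,U}\epsilon_{p(s)}\,a_{s,U}\deg_\lambda[Y_{s,U}]
\]
is given by \eqref{eq:degY}. All the coefficients are integers. If Context~\ref{context} holds, all the Schubert classes in the formula are proper.
\end{theorem}

\begin{proof}
Fix a prime $p$ dividing $|G|$, and multiply the element of Proposition~\ref{prop:burnside} by $e(F)$. Frobenius reciprocity and Lemma~\ref{lem:theta}(2) give
\[
 \frac{|G|}{p}\,e(F)\equiv\sum_{p\text{-pairs }(H,K)}\tr_K^G(\theta_{H,K})_*e(F^H)\pmod I,
\]
where $e(F^H)$ is the $K/H$-equivariant Euler class on $X^H$.

Fix a $p$-pair and write $\theta=\theta_{H,K}$. The restriction of $\theta$ to $H$ is $(|H|/r(H))\kappa_H$, and $\theta\cdot\kappa_{K/H}=(|K|/r(K))\kappa_K$, as one sees from the marks. So Lemma~\ref{lem:theta}(1) and (4) give, for nonequivariant classes $y$ on $X^H$ and $y'$ on $X^K$,
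\[
 \theta_*\tr_1^{K/H}y=\frac{|H|}{r(H)}\tr_H^K(\kappa_H)_*y,
 \qquad
 \theta_*(\kappa_{K/H})_*y'=\frac{|K|}{r(K)}(\kappa_K)_*y'.
\]
Thus $\tr_K^G\theta_*$ carries classes of the forms $\tr_1^{K/H}y$ and $(\kappa_{K/H})_*y'$ into $I$.

Decompose $e(F^H)$ according to the $K$-orbits of components of $X^H$. On an orbit consisting of $p$ components, every class has the first of these two forms. An invariant component $\PP(V_\lambda)$ corresponds to a prime section $s=(\lambda,K)$. On it, Proposition~\ref{prop:prime} shows that $e(F^H)$ differs from $\sum_Ua_{s,U}[Y_U]$ by classes of the two forms. Therefore
\[
 \frac{|G|}{p}\,e(F)\equiv\sum_{p(s)=p}\ \sum_{U\in\cU_s}a_{s,U}[Y_{s,U}]\pmod I.
\]
Multiply by $\epsilon_p$ and sum over $p$. The difference between $\delta\,e(F)$ and the double sum in the theorem then lies in $I^F$, and its degrees are $\delta\Delta_\lambda-D_\lambda$. Proposition~\ref{prop:ideal} gives the formula and the integrality. Properness was shown in \S\ref{sec:schubert}.
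\end{proof}

No other choice of weighted Schubert varieties lowers the factor $\delta$.

\begin{theorem}\label{thm:sharp}
Let $V=\C[G]$ and $F=O(\rad|G|)$. Then Context~\ref{context} holds, and $k\,e(F)$ is an integer combination of Schubert classes if and only if $\delta\mid k$. The same is true if, in Definition~\ref{def:schubert}, we allow $W$ to be a virtual representation and replace $e(W)$ by any element of $H_K^W(\mathrm{pt})$.
\end{theorem}

\begin{proof}
We have $v_\lambda=[G:H_\lambda]$ and $n_\lambda\le1$. If $\mu$ is the restriction of $\lambda$ to a proper subgroup, then $m_\lambda\le v_\lambda\le v_\mu-1\le m_\mu$, so the context holds. Theorem~\ref{thm:main} shows that $\delta\mid k$ is sufficient.

Since $\deg e(F)=\rad|G|$, necessity follows once we show that $|G|$ divides the underlying degree of every class
\[
 x=\tr_K^Gi_!(yw),
\]
where $y\in H_K^W(\mathrm{pt})$ and $w$ is a weight on $\PP(U)$ in grading $F-\nu_U-W$. This degree is zero unless $\dim W=0$ and $U$ is a hyperplane, so assume both. It is then a multiple of $[G:K]\deg y$.

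Let $L\le K$ be a nontrivial $p$-subgroup. It has at least two characters $\mu$ with $\mu^p=1$, so we can choose one that differs from its character on $V/U$. Then $U_\mu=V_\mu\ne0$. On $\PP(U_\mu)$, the bundle $F^L$ has rank $1$ and $\nu_U^L=0$. Nonpositivity forces $\dim W^L\ge1$.

Now let $S$ be a Sylow subgroup of $K$, and let $\widetilde ES$ be the cofiber of $ES_+\to S^0$. By the preceding paragraph, all geometric fixed points of the $S$-spectrum $\widetilde ES\wedge S^W\wedge H\uA$ are $0$-connected, so its $\pi_0^S$ vanishes. Hence the second map in
\[
 \pi_0^S(S_+\wedge S^W\wedge H\uA)\to\pi_0^S(ES_+\wedge S^W\wedge H\uA)\to H_S^W(\mathrm{pt})
\]
is onto. So is the first, because $S^W$ is nonequivariantly connective. The composite is the transfer from the trivial group, so $|S|$ divides $\deg y$. This holds for every Sylow subgroup. Therefore $|K|$ divides $\deg y$, and $|G|$ divides $\deg x$.
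\end{proof}

The failure of $e(F)$ itself to be a combination of fixed Schubert classes depends only on the degrees of the equations modulo $|G|$.

\begin{theorem}\label{thm:period}
Let $F=\bigoplus F_i$ and $F'=\bigoplus F_i\otimes O(k_i|G|)$, where the $F_i$ are arbitrary complex $G$-bundles and $k_i\in\Z$. There is a unique weight $u\in H_G^{F'-F}(X)$ with all multiplicities $1$. It is invertible, and
\[
 e(F')=u\,e(F)+\sum_{[\lambda]}\frac{\Delta_\lambda(F')-\Delta_\lambda(F)}{b_\lambda}\,[\XX_\lambda]
\]
in $H_G^{F'}(X)$, with integer coefficients.
\end{theorem}

\begin{proof}
All fixed ranks of $F'-F$ are $0$. As $\phi$ varies over the linear forms, the invariant sections $\prod_g\phi\circ g$ of $Q=O(|G|)$ have no common zero. Hence $Q=q^*\mathcal L$ for a $G$-map $q\colon X\to\C P^N$, where $G$ acts trivially on $\C P^N$ and on its hyperplane bundle $\mathcal L$.

On $X\times\C P^N$ consider $\beta=\bigoplus F_i\otimes\mathcal L^{k_i}-F$, which is zero on $X\times\mathrm{pt}$. The cofiber of $X_+\to(X\times\C P^N)^{-\beta}$ is built from the spectra $\Sigma^{2l}X_+$ with $l\ge1$, so it is $1$-connected. Hence $1\in H^0_G(X)$ extends to $H_G^\beta(X\times\C P^N)$. The extension has all multiplicities $1$, since $\C P^N$ is connected. Let $u$ be its pullback along $(\mathrm{id},q)$. By Lemma~\ref{lem:detect}, $u$ is unique, and exchanging $F$ and $F'$ gives its inverse.

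The bundle $Q$ is trivial over its sphere bundle $S(Q)$. This identifies $F'$ with $F$ there, and $u$ with $1$ by Lemma~\ref{lem:detect}. So $e(F')-u\,e(F)$ pulls back to zero on $S(Q)$. By the Gysin sequence it is a multiple of $e(Q)$, and by Proposition~\ref{prop:norm} it lies in $I$. Now apply Proposition~\ref{prop:ideal}.
\end{proof}

A $G$-stable system of homogeneous equations is a section of some $\bigoplus W_i\otimes O(d_i)$, with the $W_i$ representations. Theorem~\ref{thm:period} reduces its Euler class to the case $0\le d_i<|G|$. If one of the equations is invariant and has degree divisible by $|G|$, the reduced bundle has a trivial summand. The Euler class of the system is then simply $\sum_{[\lambda]}(\Delta_\lambda/b_\lambda)[\XX_\lambda]$.

\subsection{Special case: $G=C_2$}
For groups of prime order, Theorem~\ref{thm:main} is Proposition~\ref{prop:prime}. To compare it with \cite{CH}, let $F$ be a sum of $C_2$-line bundles with $0<m_0,m_1\le m$. Put $\ell=m_0+m_1-m$, and let $\varepsilon\in\{0,1\}$ be the parity of $\Delta_0$. Then
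\[
 R_F=\varepsilon\,z^{-m_0}(z+1)^{-m_1},
\]
and $\varepsilon=0$ if $\ell<0$. The set $\cU$ consists of the representations $U_i=(m_0-i)\chi^0\oplus(m-m_0+i)\chi$ for $0\le i\le\ell$. Expanding $1=(z+(z+1))^\ell$ when $\ell\ge0$ shows that $a_i=a_{U_i}$ is the parity of $\varepsilon\binom\ell i$. Thus, for either sign of $\ell$,
\[
 e(F)=\sum_{i=0}^{\ell}a_i[Y_{U_i}]+\frac{\Delta_0-\varepsilon}{2}[\XX_0]
 +\frac{\Delta_1-\varepsilon}{2}[\XX_1]+\frac{\Delta-\sum a_i}{2}[\XX].
\]
If $\ell>0$, Lemma~\ref{lem:tate}(1) gives $[\XX_0]=2[Y_{U_0}]-[\XX]$ and $[\XX_1]=2[Y_{U_\ell}]-[\XX]$. Substituting yields part (2) of the B\'ezout theorem of \cite{CH}. If $\ell\le0$, the same lemma identifies the three binate classes in part (1) of that theorem with
\[
 [\XX]+[\XX_0]+[\XX_1],\qquad[\XX]+[\XX_0],\qquad[\XX]+[\XX_1],
\]
the first being $2[Y_{U_0}]$ when $\ell=0$. Again the two formulas agree.

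\subsection{Special case: the Klein quartic}
The curve $x_1^3x_2+x_2^3x_3+x_3^3x_1=0$ is the zero set of a section of $O(4)$ that is invariant under the nonabelian group $G$ of order $21$. Here $\delta=1$, and we take $\epsilon_3=1$ and $\epsilon_7=-2$. The prime sections all have $H_\lambda=1$, with $K$ either $C_7$ or one of the seven subgroups of order $3$.

On $C_7$ we have $V=\chi\oplus\chi^2\oplus\chi^4$, and
\[
 R_F=\frac{4z}{(z+1)(z+2)(z+4)}=\frac{1}{(z+1)(z+2)}+\frac{3}{(z+2)(z+4)}.
\]
This gives two classes $[Y']$ and $[Y'']$. Each is induced from a coordinate line with multiplicities $1$ and $5$ at its fixed points. For a subgroup of order $3$ we have $R_F=1/((z+1)(z+2))$. This gives one class $[Y]$, induced from a line with all multiplicities $1$.

There are four conjugacy classes of $\lambda$ with $m_\lambda>0$. For the trivial subgroup, $(\Delta,D,b)=(4,25,21)$. For $\chi$ the triple is $(1,-48,7)$. For each of the two nontrivial characters $\psi,\bar\psi$ of a subgroup of order $3$, it is $(1,7,3)$. The class of the Klein quartic is therefore
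\[
 e(O(4))=7[Y]-2[Y']-6[Y'']-[\XX]+7[\XX_\chi]-2[\XX_\psi]-2[\XX_{\bar\psi}].
\]

\appendix

\section{Equivariant ordinary cohomology}\label{app}

\subsection{Gradings and fixed points}
Let $\uA$ be the Burnside Mackey functor, and put $H_G(E)=[E,H\uA]^G$ for a genuine $G$-spectrum $E$. For a virtual bundle $\alpha$ over $Y$ we put $H_G^\alpha(Y)=H_G(Y^{-\alpha})$, using the Thom spectrum, and similarly for pairs. The Thom isomorphism \cite[3.11.3]{CW} identifies this with the group of \cite{CW} graded by the dimension of $\alpha$. Pushforward along an embedding is induced by the Pontryagin--Thom collapse.

We use the following standard facts from equivariant stable homotopy theory; see \cite{LMS}, especially II.9. We have $\Phi^H(Y^{-\alpha})=(Y^H)^{-\alpha^H}$. A $G$-spectrum is $k$-connected if and only if all its geometric fixed points are. Maps from a connective spectrum to an Eilenberg--Mac\,Lane spectrum correspond to maps of Mackey functors on $\pi_0$.

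For $H\lhd K$, let $\uA^H$ be the quotient of the $K$-Mackey functor $\uA$ by the transfers from subgroups not containing $H$. Its value at $L$ is $A(L/H)$ if $H\le L$ and is $0$ otherwise. The spectrum $H\uA^H$ is concentrated over $H$, so there is a natural isomorphism
\begin{equation}\label{eq:concentrated}
 [E,H\uA^H]^K\cong H_{K/H}(\Phi^HE).
\end{equation}
The quotient map therefore induces $\Phi^H\colon H_K(E)\to H_{K/H}(\Phi^HE)$. This map respects products, pushforwards and Euler classes.

For $H\le G$ and $x\in H_G(E)$, we write $x^H\in H^0(\Phi^HE;\Z)$ for the result of restricting to $H$ and applying $\Phi^H$. When $E=Y^{-\alpha}$, the complex orientation makes $x^H$ a class on $Y^H$. Since $\Phi^L$ kills transfers from proper subgroups of $L$, the double coset formula gives
\begin{equation}\label{eq:transfer}
 (\tr_K^Gx)^L=\sum_{gK\in(G/K)^L}g_*\bigl(x^{g^{-1}Lg}\bigr).
\end{equation}

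\subsection{Extending classes from fixed sets}

\begin{lemma}\label{lem:theta}
Let $H\lhd K$, and let $\theta\in A(K)$ have mark $0$ at all subgroups not containing $H$. There are homomorphisms $\theta_*\colon H_{K/H}(\Phi^HE)\to H_K(E)$ with the following properties.
\begin{enumerate}
\item They are natural in $E$. In particular, they commute with pushforwards and with transfers from subgroups containing $H$.
\item $x\cdot\theta_*y=\theta_*(\Phi^Hx\cdot y)$ and $\theta_*\Phi^Hx=\theta x$.
\item $(\theta_*y)^L=\theta^L\,y^{L/H}$ if $H\le L$, and $(\theta_*y)^L=0$ otherwise. If $H\ne1$, the Borel image of $\theta_*y$ is $0$.
\item If $\theta'\in A(K/H)$ has mark $0$ at all proper subgroups, then $\theta_*\theta'_*=(\theta\theta')_*$ on $H^0(\Phi^KE;\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\theta$ restricts to $0$ on each subgroup not containing $H$, so it annihilates transfers from those subgroups. Multiplication by $\theta$ thus factors as $\uA\to\uA^H\to\uA$. The second map and \eqref{eq:concentrated} define $\theta_*$, and (1) is immediate.

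The factorization gives the second identity in (2). The first holds because $H\uA^H\to H\uA$ is a map of $H\uA$-modules, which can be checked on $\pi_0$.

The composite $\uA^H\to\uA\to\uA^H$ is multiplication by $\theta$, which gives the first formula in (3). The rest of (3) holds because $H\uA^H$ is contractible on restriction to any subgroup not containing $H$. Both sides of (4) are induced by the map $\uA^K\to\uA$ that sends $1$ to $\theta\theta'$.
\end{proof}

\subsection{Comparison with Borel cohomology}

\begin{lemma}\label{lem:tate}
Let $C=C_p$, and let $\alpha$ be a virtual complex $C$-bundle over the projective space $Y$ of a representation.
\begin{enumerate}
\item A class $x\in H_C^\alpha(Y)$ is determined by $x^C$ and its Borel image.
\item If $\alpha^C$ has rank at most $0$ everywhere, then every element of the group $H^{2\operatorname{rank}\alpha}(Y_{hC};\Z)$ is the Borel image of such a class.
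\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=\Phi^CH\uA$, $T=H\Z^{tC}$ and $E=(Y^C)^{-\alpha^C}$. The Tate square \cite{GM} gives an exact sequence
\[
 T^{-1}(E)\to H_C^\alpha(Y)\to H^{2\operatorname{rank}\alpha}(Y_{hC};\Z)\oplus P^0(E)\to T^0(E).
\]
The group $\pi_kT$ is $\Z/p$ for $k$ even and $0$ for $k$ odd. Compare the cofiber sequences
\[
 H\Z_{hC}\to(H\uA)^C\to P\qquad\text{and}\qquad H\Z_{hC}\to H\Z^{hC}\to T.
\]
They show that $P$ is connective, that $\pi_0P=\Z$ maps onto $\pi_0T$, and that $\pi_kP\to\pi_kT$ is an isomorphism for $k\ge2$. Also $\pi_1P=0$, because the transfer $\Z\to A(C)$ is injective.

Thus $P$ and $T$ have homotopy only in even degrees. The finite spectrum $E$ has only even cells. So $T^{-1}(E)=0$, and the Atiyah--Hirzebruch spectral sequences for $P$, $T$ and $H\Z$ collapse.

The map $P\to H\Z\times T$ is injective on homotopy, so $P^0(E)\to H^0(E;\Z)\oplus T^0(E)$ is injective. If $x$ has Borel image $0$, then its image in $T^0(E)$ is $0$. If also $x^C=0$, its image in $P^0(E)$ is therefore $0$, and $x=0$ by exactness. This proves (1).

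In (2), the cells of $E$ have nonnegative dimension. Since $\pi_kP\to\pi_kT$ is onto for $k\ge0$, the map $P^0(E)\to T^0(E)$ is onto. The claim follows by exactness.
\end{proof}

\end{document}
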